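# Forney's error-and-erasure exponents are optimal near capacity on every binary symmetric channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1968 Forney gave an achievable trade-off between the erasure exponent and the undetected-error exponent. We prove a matching converse for every binary symmetric channel, on an interval of rates below capacity. It holds for all codes and decoders, and also determines the reliability function of stop-feedback codes on that interval. We add an explicit converse at all rates, and show that the undetected-error exponent has slope $-1$ at capacity on every strictly positive discrete memoryless channel.

## 1. Results

Logarithms are natural and $H$ is the binary entropy. Fix the channel BSC($p$) with $0<p<1/2$. Put $\beta=\ln\frac{1-p}{p}$ and $\mathsf C=\ln2-H(p)$. For $0<R<\mathsf C$, define $r=r(R)\in(p,1/2)$ by $R=\ln 2-H(r)$.

A code of length $N$ with an erasure option has average erasure probability $P_{\rm x}$ and average undetected-error probability $P_{\rm u}$. Let $E_{\rm u}(R,E_{\rm x})$ be the supremum of the exponent of $P_{\rm u}$ over code sequences of rate at least $R-o(1)$ with $P_{\rm x}\to0$ and $P_{\rm x}\le e^{-NE_{\rm x}+o(N)}$.

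**Previous results.** Forney's random-coding bound [1], evaluated for the BSC in [2, §4.2], states that above the critical rate
$$E_{\rm u}\big(R,\mathrm{KL}(q\|p)\big)\ \ge\ \mathrm{KL}(q\|p)+\beta(r-q),\qquad p\le q\le r. \tag{1}$$
The exact exponents of the random ensemble were found in [3]. Viterbi [4] treated orthogonal signals and the very noisy limit.

For arbitrary codes, Telatar [5] determined $E_{\rm u}(0^+,0)$, and the argument of Nakiboğlu and Zheng [6] gives a straight-line converse. Moeini, Dalai and Guillén i Fàbregas [7] improved it using Somekh-Baruch's genie [8]. For $p=0.1$, the bound evaluated in [7] is about $1.9$ times (1) near capacity. To my knowledge, $E_{\rm u}(R,0)$ was not known for any BSC at any rate in $(0,\mathsf C)$.

**Theorem 1.** For every $p\in(0,1/2)$ there is $r_*>p$ such that, whenever $p<r(R)<r_*$, equality holds in (1) for all $q\in[p,r]$. In particular,
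$$E_{\rm u}(R,0)=\beta(r-p)=E_{\rm sp}(R)+\mathsf C-R,$$
where $E_{\rm sp}(R)=\mathrm{KL}(r\|p)$. This last converse needs only that the probability of correct decoding be $e^{-o(N)}$.

Burnashev [9] found the reliability function of variable-length codes with full feedback. In a *stop-feedback* code [10], the feedback only tells the sender when to stop.

**Corollary 2.** At these rates, the reliability function of variable-length stop-feedback codes is $E_{\rm sp}(R)+\mathsf C-R$.

The proof gives a very small $r_*-p$, and I do not determine the exponent at lower rates. Equality in (1) for all $p$ and $R$ would imply that the binary Gilbert–Varshamov bound is asymptotically tight. Indeed, codes of relative distance $\Delta>r$ have exponent at least $\beta(\Delta-2p)-R$, which exceeds $\beta(r-p)$ for small $p$.

The next two bounds are explicit and hold at all rates.

**Proposition 3.** Let $\Delta(R)$ be the best asymptotic relative distance of binary codes of rate at least $R-o(1)$. Then $E_{\rm u}(R,0)\le\beta(r-p)\,\Delta(R)/r$.

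For $p=0.1$ and $R=\mathsf C/2$, the MRRW bound on $\Delta$ [11] gives $0.332$. The value in [7] is $0.395$, and (1) gives $0.234$.

**Proposition 4.** Let $V$ be a strictly positive discrete memoryless channel of capacity $\mathsf C$, and let $\Gamma=\max V(y|x)/V(y|x')$. For $0<R<\mathsf C$,
$$\mathsf C-R\le E_{\rm u}(R,0)\le \mathsf C-R+\Gamma(1-R/\mathsf C)^2 .$$
The lower bound is Forney's.

**Method.** As in the Elias argument and in [7, 8], we pass to a list of codewords on a sphere. A code beating (1) gives functions on which a certain bilinear form vanishes off the diagonal. The low-degree part of this form is positive semidefinite (§4), which gives a lower bound in the style of Delsarte [12]. A large-sieve inequality (§5) controls the high-degree part, and its main term is exactly the random-coding threshold. Sections 6 and 7 verify its hypotheses and apply it one block of coordinates at a time.

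## 2. Reduction to a geometric statement

For a code $\mathcal C$ and $x\in\mathcal C$, put
$$G_x(y)=\ln\sum_{x'\ne x}e^{-\beta d(y,x')}.$$
Let $\mathbb E_q$ denote expectation when $y$ is the output of BSC($q$) with input $x$. The function $G_x$ is $\beta$-Lipschitz. By McDiarmid's inequality, deviations of order $N$ from its mean have probability $e^{-\Omega(N)}$.

**Theorem 5.** There is $r_*>p$ such that, if $p\le q<r<r_*$ and $|\mathcal C|\ge e^{N(\ln2-H(r))-o(N)}$, then
$$\max_{x\in\mathcal C}\mathbb E_qG_x\ge-\beta rN-o(N).$$

*Proof of Theorem 1.* Decrease $r_*$ so that (1) applies. Suppose that along a subsequence
$$P_{\rm u}\le\exp\big(-N[\mathrm{KL}(q\|p)+\beta(r-q)]-\Omega(N)\big).$$
If $q>p$, decrease $q$ slightly. This inequality persists, and by a change of measure the decoder succeeds on BSC($q$) with probability tending to one.

So in all cases $q<r$, and the event $\mathcal A$ that decoding is correct and $d(x,y)=qN+o(N)$ has probability $e^{-o(N)}$ on BSC($q$). If $\mathcal D_x$ are the decoding regions, then
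$$P_{\rm u}=\frac{(1-p)^N}{|\mathcal C|}\sum_x\sum_{y\in\mathcal D_x}e^{G_x(y)}\ \ge\ e^{-N[\mathrm{KL}(q\|p)-\beta q]-o(N)}\;\mathbb E\big[e^{G_x(y)}1_{\mathcal A}\big].$$
By Markov's inequality, $G_x(y)\le-\beta rN-\Omega(N)$ with probability $e^{-o(N)}$. By concentration, a fraction $e^{-o(N)}$ of the codewords have $\mathbb E_qG_x\le-\beta rN-\Omega(N)$.

These codewords are distinct, because a repeated codeword has $\mathbb E_qG_x\ge-\beta qN$. They form a code contradicting Theorem 5. ∎

*Proof of Corollary 2.* For achievability, expurgate a block code and retransmit after each erasure. For the converse, take a code of mean length $N$ and erase if it has not stopped by time $(1+\epsilon)N$. This gives a block code of rate $R/(1+\epsilon)$ whose success probability is bounded away from zero. Any common randomness can be fixed by Markov's inequality. Apply Theorem 1 and let $\epsilon\to0$. ∎

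## 3. Conventions and tools

The constants $c,C>0$ and those in $O(\cdot)$ depend only on $p$. We choose
$$\Lambda,\quad K,\quad \varepsilon_1,\dots,\varepsilon_K,\quad \delta$$
in this order. The first two are large and the rest are small, each in terms of the earlier ones. Put $r_*=p+\delta^5$. The constants in $\Omega(N)$ may depend on everything except $N$.

Suppose Theorem 5 fails. The mean $\mathbb E_qG_x$ is $\beta N$-Lipschitz in $q$. So we may increase $q$ and $r$ slightly to rationals, and pad the code with $O(1)$ zeros, so that along a subsequence
$$|\mathcal C|\ge e^{N(\ln2-H(r))+\Omega(N)},\qquad \mathbb E_qG_x\le-\beta rN-\Omega(N)\ \text{ for all }x, \tag{2}$$
and the following are integers:
$$n=N/K,\quad m=\frac{(r-q)n}{2r},\quad W=qn+m,\quad t=rm,\quad s=m-t.$$
Put $\mu=m/n$, $w=W/n$ and $I=\beta(1-2p)$. Then $\mu$ and $w-p$ are $O(\delta^5)$, and $W+m-2s=rn$.

All $L^2$ norms use uniform probability measures, and $(a)_k$ is the falling factorial. For $k\le Cm$ we have $\sum_{l\le\varepsilon m}\binom kl C^l\le e^{O(\sqrt\varepsilon\, m)}$.

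**Slices.** Let $|A|=a\ge2k$. Functions of a $k$-subset $E\subset A$ split into orthogonal levels, with projections $\Pi_j$. The levels up to $j$ span the same space as the indicators $1\{S\subset E\}$ with $|S|\le j$. If $f$ has level $j$, then $S\mapsto\mathbb E[f\mid E\supset S]$, on $i$-subsets, has level $j$ and squared norm
$$\frac{(i)_j\,(a-k)_j}{(k)_j\,(a-i)_j}\,\|f\|^2. \tag{3}$$
These are standard facts about the Johnson scheme [12]. By Schur's lemma, (3) can be checked on $f=\prod_{h\le j}(1_{a_h\in E}-1_{b_h\in E})$.

**Products.** For $\Psi$ on $A^k$, let $\Psi_S$, $S\subset[k]$, be its Efron–Stein components. Let $Q_l$ project onto the components with $|S|=l$. For $A'\subset A$, let $\nu_{A'}=1_{A'}|A|/|A'|$.

Call $\Psi=\varphi\cdot(\nu_1\otimes\dots\otimes\nu_k)$ *tilted* if $\nu_i=\nu_{A_i}$ with $|A_i|\ge c|A|$. The norm, degree and components of $\varphi$ are taken in $L^2(\prod A_i)$. Write $\nu_J=\bigotimes_{i\in J}\nu_i$. Since $\varphi_J\nu_J$ has mean zero in each variable in $J$,
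$$\Psi_S=\sum_{J\subset S}(\varphi_J\nu_J)\otimes\bigotimes_{i\in S\setminus J}(\nu_i-1). \tag{4}$$

**Lemma 6.** Let $\Psi,\Psi'$ be tilted, with $k\le Cm$ and with $\varphi,\varphi'$ of degree at most $2\varepsilon m$. If $|\langle\nu_i-1,\nu'_i-1\rangle|\le\rho$ for all $i$, then
$$|\langle Q_{>L}\Psi,\Psi'\rangle|\le2^{-L}e^{C(\rho+\sqrt\varepsilon)m}\|\varphi\|\|\varphi'\|.$$

*Proof.* By (4),
$$|\langle\Psi_S,\Psi'_S\rangle|\le\sum_{J,J'\subset S}C^{|J|+|J'|}\|\varphi_J\|\|\varphi'_{J'}\|\,\rho^{|S\setminus(J\cup J')|}.$$
Multiply by $2^{|S|}$ and sum over $S$. The sum over $S\setminus(J\cup J')$ gives at most $(1+2\rho)^k$. Apply Cauchy–Schwarz to the sums over $J$ and $J'$. ∎

For $f$ on $k$-subsets, let $f^\circ$ on $A^k$ equal $f(\{i_1,\dots,i_k\})$ on tuples with distinct entries, and $0$ elsewhere. If $k\le m$ and $|A|\ge cn$, then $\|f^\circ\|=e^{-O(\mu m)}\|f\|$.

**Lemma 7.** Fix $\varepsilon,T>0$, and let $\delta$ be small in terms of them. If $k\le m$, $|A|\ge cn$ and $f=\Pi_{\le d}f$, then
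$$\|Q_{>d+\varepsilon m}f^\circ\|\le e^{-Tm}\|f\|.$$

*Proof.* It suffices to treat $f$ of a single level $j\le d$. Let $\vartheta=a/Y$, where $a=|A|$ and $Y$ has the Gamma distribution of shape $a-j+1$. Then $\mathbb E\vartheta^i=a^i/(a-j)_i\ge1$.

By (3), the conditional expectation of $f^\circ$ given $i$ variables has squared norm
$$\frac{(i)_j\,\mathbb E\vartheta^i}{(k)_j\,\mathbb E\vartheta^k}\,\|f^\circ\|^2.$$
Möbius inversion gives, for $|S|=l\ge j$,
$$\|f^\circ_S\|^2=\frac{(l)_j\,\mathbb E[\vartheta^j(\vartheta-1)^{l-j}]}{(k)_j\,\mathbb E\vartheta^k}\,\|f^\circ\|^2 .$$
Let $l-j\ge\varepsilon m$ and $0<\zeta<1$, and split the expectation at $|\vartheta-1|=\zeta$. For small $\mu$ we have $\Pr(|\vartheta-1|>\zeta)\le e^{-c\zeta^2n}$ and $\mathbb E(1+\vartheta)^{2m}\le C^m$. So the fraction is at most $2^m\zeta^{\varepsilon m}+C^me^{-c\zeta^2m/\mu}$. There are at most $2^m$ sets $S$. Choose $\zeta$ small, and then $\delta$. ∎

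## 4. A positive form on one block

Let $X,X'$ be $W$-subsets of $[n]$. Put $a=|X\cap X'|$ and $\omega=\omega(X,X')=a/n-w^2$. Call the pair *admissible* if $\omega\ge-\delta$ and $|X\setminus X'|\ge pW/3$. Let $\mathcal H_X$ be the $L^2$ space of functions of an $m$-subset $E\subset X$.

Put $u_0=1-p-p^2/2$ and $g_0=p^2/(1-p)-p^2/2$. Since $0<g_0<u_0$, we can fix $g_1$ with $g_0^2/u_0<g_1<g_0$. Set
$$v=\lfloor p^2m/2\rfloor,\quad u=s-v,\quad g=\lfloor g_1m\rfloor,\quad M=m+v+t+g.$$
For $f\in\mathcal H_X$, define a tilted function on $[n]^M$ by
$$F_{X,f}=(f^\circ\nu_X^{\otimes m})\otimes\nu_X^{\otimes v}\otimes\nu_{X^c}^{\otimes t}\otimes\nu_X^{\otimes g}.$$
Split its variables into consecutive groups of sizes $u,v,t,v,t,g$. Let $\tau$ exchange group 2 with group 4, and group 3 with group 5. Define
$$B(f,f')=\langle F_{X,f},\tau F_{X',f'}\rangle .$$

This vanishes unless $s\le a\le W-t$. In that range it is described by the following **coupling**. Choose a uniform $u$-subset $U\subset X\cap X'$. Extend it, independently and uniformly, to $m$-subsets $E\subset X$ and $E'\subset X'$ with $|E\cap X'|=|E'\cap X|=s$.

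Write $\mathcal M_{X'}f(U)=\mathbb E[f(E)\mid U]$. Counting tuples gives
$$B(f,f')=b\,\mathbb E[f(E)f'(E')]=b\,\langle\mathcal M_{X'}f,\mathcal M_Xf'\rangle, \tag{5}$$
where
$$b=\frac{a^g\,(a)_u\,[(a-u)_v(W-a)_t]^2}{n^M\,w^{2(u+2v+g)}\,(w(1-w))^{2t}}.$$

Let $\pi=\binom as\binom{W-a}t/\binom Wm$ be the probability that a uniform $E\subset X$ has $|E\cap X'|=s$. Put $\gamma=b/\pi$. For admissible pairs,
$$b=e^{O(|\omega|+\delta)m},\qquad \pi=e^{-Im+O(|\omega|+\delta)m}. \tag{6}$$
Since $W-s=r(n-m)$, the mean of $\pi$ over uniform $X'$ satisfies
$$\bar\pi=\frac{\binom ms\binom{n-m}{W-s}}{\binom nW}=\frac{e^{nH(r)+o(n)}}{\binom nW},\qquad \bar\pi=e^{-Im+O(\delta m)}. \tag{7}$$

Let $\omega_*$ be the value of $\omega$ contributing most to this mean. A given value has probability at most $e^{-c\omega^2n}$, so $\omega_*=O(\sqrt\mu)$.

The function $\gamma$ is proportional to $a^g(a-u)_v(W-a)_t$, so it is log-concave. Write $-\theta m$ for the derivative of $\ln\gamma$ with respect to $\omega$ at $\omega_*$. Then $\theta=(g_0-g_1)/p^2+O(\delta)\ge c$, and for all $s\le a\le W-t$,
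$$\gamma\,e^{\theta m\omega}\le\gamma_*:=\gamma(\omega_*)e^{\theta m\omega_*}=e^{Im+O(\delta m)}. \tag{8}$$

Let $P(\omega)$ be the Taylor polynomial of $e^{\theta m\omega}$ of even degree $C\delta m+O(1)$, with $C$ large. It is within a factor $2$ of $e^{\theta m\omega}$ for $|\omega|\le\delta$, and at most $e^{\theta m\omega}$ for $\omega\ge0$. Even truncations of the exponential are positive. Hence
$$0<P\le e^{C\sqrt\delta\,m},\qquad P\gamma\le2\gamma_*\ \text{ on admissible pairs},\qquad \mathbb E_{X'}[P\cdot B(1,1)]\ge\frac{\gamma_*\bar\pi}{2n}. \tag{9}$$
Also $P(\omega(X,X'))$ is a positive semidefinite kernel, because $\omega=\langle1_X-w,1_{X'}-w\rangle$.

For $\varepsilon>0$, put $D=\lfloor\varepsilon m\rfloor$ and $L=\varepsilon^{1/3}m$, and define
$$\tilde B_\varepsilon(f,f')=\big\langle Q_{\le L}F_{X,\Pi_{\le D}f},\ \tau F_{X',\Pi_{\le D}f'}\big\rangle .$$

**Lemma 8.** Let $\varepsilon\le c$, and let $\delta$ be small in terms of $\varepsilon$. Then:

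(a) $\tilde B_\varepsilon$ is positive semidefinite on $\bigoplus_X\mathcal H_X$.

(b) For all $X,X'$, $\ |\tilde B_\varepsilon(f,f')|\le e^{C\varepsilon^{1/6}m}\|f\|\|f'\|$.

(c) For all $X,X'$, $\ |B(\Pi_{\le D}f,\Pi_{\le D}f')-\tilde B_\varepsilon(f,f')|\le e^{(C|\omega|-\varepsilon)m}\|f\|\|f'\|$.

*Proof.* By (4), $\|(F_{X,f})_S\|\le C^{|S|}\|f\|$. Summing squares over $|S|\le L$ gives (b).

For (c), Lemma 7 lets us truncate $(\Pi_{\le D}f)^\circ$ and $(\Pi_{\le D}f')^\circ$ at degree $2\varepsilon m$, with total error at most $e^{-m}\|f\|\|f'\|$. Now apply Lemma 6 with $\rho=C|\omega|$.

For (a), put $\xi=\nu_X-1$ and $\varrho=w/(1-w)<1$, so that $\nu_{X^c}-1=-\varrho\xi$. By symmetry, $f^\circ\nu_X^{\otimes m}$ has the same component $\hat f_k$ on every set of $k$ variables.

Define $V_{X,f}\in(\mathbb R^2)^{\otimes l}\otimes L^2([n]^l)$ as follows. Its entry indexed by a word in $\{1,2\}^l$ is the product of $\xi$ at each position labelled 1 and $\hat f_k$ on the $k$ positions labelled 2. Give variable $i\in[M]$ the column vector $e_i$ equal to $(0,1)$ in groups 1–3, to $(1,0)$ in groups 4 and 6, and to $(-\varrho,0)$ in group 5.

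The component of $F_{X,f}$ on the variables $i_1,\dots,i_l$ is the contraction of $V_{X,f}$ with $e_{i_1}\otimes\dots\otimes e_{i_l}$. Hence, with $O_i=e_ie_{\tau(i)}^{\mathsf T}$,
$$l!\,\langle Q_lF_{X,f},\tau F_{X',f'}\rangle=\langle V_{X,f},(\Sigma_l\otimes\mathrm{Id})V_{X',f'}\rangle,\qquad \Sigma_l=\sum_{i_1,\dots,i_l\text{ distinct}}O_{i_1}\otimes\dots\otimes O_{i_l}.$$
The matrix $\Sigma_l$ is symmetric and commutes with permutations of the factors. Also $\|O_i\|\le1$. By the choice of $g_1$,
$$\sum_iO_i=\begin{pmatrix}g&v-\varrho t\\ v-\varrho t&u\end{pmatrix}=m\begin{pmatrix}g_1&-g_0\\-g_0&u_0\end{pmatrix}+O(\delta m)\ \succeq\ c_0M\,\mathrm{Id}$$
for some $c_0=c_0(p)\in(0,1)$.

Let $\Sigma_l^i$ be the same sum with the index $i$ forbidden. We claim that for $l\le c_0^2M/6$,
$$\Sigma_l\succ0\quad\text{and}\quad\|\Sigma_l^{-1/2}(\Sigma_l^i-\Sigma_l)\Sigma_l^{-1/2}\|\le c_0/2\ \text{ for all }i.$$
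This is trivial for $l=0$. If it holds for $l$, then
$$\Sigma_{l+1}=\sum_iO_i\otimes\Sigma_l^i\ \succeq\ \tfrac12c_0M\ \mathrm{Id}\otimes\Sigma_l .$$
So $\Sigma_{l+1}^{-1/2}(O_i\otimes\Sigma^i_l)\Sigma_{l+1}^{-1/2}$ has norm at most $3/(c_0M)$. The difference $\Sigma_{l+1}-\Sigma_{l+1}^i$ is a sum of $l+1$ permuted copies of $O_i\otimes\Sigma^i_l$. This proves the claim for $l+1$, and (a) follows. ∎

## 5. A large-sieve inequality

Let $\sigma_X(X',X'')$ be the covariance of $1_{X'}$ and $1_{X''}$ under the uniform law on $X$.

**Lemma 9.** There is $\Lambda=\Lambda(p)$ with the following property. Let $\varepsilon\le c$, let $\delta$ be small in terms of $\varepsilon$, and let $D=\lfloor\varepsilon m\rfloor$. Fix $X$ and a finite indexed family of sets $X'$, each admissible with $X$, with weights $\alpha'\ge0$. Write $\omega',b',\pi',\gamma'$ for the quantities of the pair $(X,X')$, and $\sigma=\sigma_X(X',X'')$. Suppose that $\alpha'\gamma'\le\eta$ for all $X'$, and that
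$$\sum_{X'}\alpha'e^{\Lambda m|\omega'|}\le\Theta,\qquad \sum_{X'\ne X''}\alpha'\alpha''e^{\Lambda m(|\omega'|+|\omega''|+|\sigma|)}\le\Theta^2, \tag{10}$$
where $X'\ne X''$ means distinct indices. Then every Hilbert-space-valued $f$ on the $m$-subsets of $X$ with $\|f\|_\infty\le1$ satisfies
$$\sum_{X'}\alpha'b'\,\|\mathcal M_{X'}\Pi_{>D}f\|^2\le C\eta+C\Theta e^{-cD}.$$

There is no exponential loss in front of $\eta$. This is what makes Theorem 1 exact.

*Proof.* For $s$-subsets $S\subset X\cap X'$, let $\mathcal R'f(S)=\mathbb E[f\mid E\cap X'=S]$. The operator $\mathcal R'$ does not increase the top level. Put $k=\lceil\zeta D\rceil$, where $\zeta=\zeta(p)<1/2$ is chosen in Step 3, independently of $\Lambda$.

**Step 1.** We show that for $d\le D$ and all $f$,
$$\sum\alpha'b'\,\|\Pi_{\le d}\mathcal R'\Pi_{>d+k}f\|^2\le C(\eta+\Theta e^{-D})\|f\|^2. \tag{11}$$
The scalar case suffices. Take functions $\phi'=\Pi_{\le d}\phi'$ on the $s$-subsets of $X\cap X'$, with $\sum\|\phi'\|^2=1$. Put
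$$\Phi'(E)=\sqrt{\alpha'b'}\;\phi'(E\cap X')\,1\{|E\cap X'|=s\}/\pi'.$$
Then $\langle f,\Phi'\rangle=\sqrt{\alpha'b'}\,\langle\mathcal R'f,\phi'\rangle$ and $\sum\|\Phi'\|^2\le\eta$. By duality, it suffices to bound $\|\Pi_{>d+k}\sum\Phi'\|^2$.

The map $\iota\Phi=\Phi^\circ/\|1^\circ\|$ is an isometry into $L^2(X^m)$. By (3), it sends levels above $l$ into degrees above $l$. Hence $\|\Pi_{>l}\Phi\|\le\|Q_{>l}\iota\Phi\|$.

Moreover, $\iota\Phi'$ is the symmetrization $\mathrm{Sym}\,\Psi'$ of a tilted function on $X^m$:
$$\Psi'=\varphi'\cdot\big(\nu_{X\cap X'}^{\otimes s}\otimes\nu_{X\setminus X'}^{\otimes t}\big),\qquad \varphi'=e^{O(\mu m)}\sqrt{\alpha'b'}\ \phi'^{\circ}\otimes1^\circ .$$
Truncate each $\varphi'$ at degree $d+k/2$. By Lemma 7, this changes $\Psi'$ by at most $e^{-m}\sqrt{\alpha'b'}\|\phi'\|$ in norm. By (6), (10) and Cauchy–Schwarz, these changes sum to at most $e^{-m/2}\sqrt\Theta$. So we may work with the truncated functions, which satisfy
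$$\sum\|\mathrm{Sym}\,\Psi'\|^2\le2\eta+2\Theta e^{-m}. \tag{12}$$

Cauchy–Schwarz, (6) and (10) also give
$$\sum_{X'\ne X''}\|\varphi'\|\|\varphi''\|\,e^{\Lambda m|\sigma|/2}\le e^{O(\delta m)}\Theta. \tag{13}$$
Finally, $\alpha'b'$ is at most $\eta e^{-Im+C(|\omega'|+\delta)m}$, and also at most $\Theta e^{-(\Lambda-C)|\omega'|m+C\delta m}$. Taking the geometric mean, with $\Lambda\ge2C$, gives
$$\sum\|\varphi'\|^2\le(\eta+\Theta)e^{-Im/3}. \tag{14}$$

We treat two ranges of degrees, split at $c_1m$ for a small $c_1=c_1(p)$.

*Degrees $d+k<l\le c_1m$.* Symmetrization is a contraction commuting with $Q_l$, so we may drop it. Apply (4), and Cauchy–Schwarz over $J\subset S$, to get
$$\Big\|Q_l\sum\Psi'\Big\|^2\le C^l\sum_{|J|\le d+k/2}\binom m{l-|J|}\sum_{X',X''}\|\varphi'_J\|\|\varphi''_J\|\,|\sigma|^{l-|J|}.$$
By (14), the terms with $X'=X''$, summed over $l$, give at most $(\eta+\Theta)e^{-Im/4}$ when $c_1$ is small.

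In the other terms, $i=l-|J|$ is at least $\zeta l/4$, and $\binom mi|\sigma|^i\le(2/\Lambda)^ie^{\Lambda m|\sigma|/2}$. By (13), they give at most $C^l(2/\Lambda)^{\zeta l/4}e^{O(\delta m)}\Theta$. Since $l\ge\zeta D$, taking $\Lambda$ large in terms of $\zeta$ makes the sum over $l$ at most $\Theta e^{-D}$.

*Degrees $l>c_1m$.* Expand $\|Q_{>c_1m}\sum\mathrm{Sym}\,\Psi'\|^2$. The diagonal terms are bounded by (12). For the other terms, apply Lemma 6 with $\rho=C|\sigma|$ to $\Psi'$ and each permutation of $\Psi''$. By (13), they total at most $2^{-c_1m}e^{C\sqrt\varepsilon m}\Theta\le\Theta e^{-D}$. This proves (11).

**Step 2.** We construct $\tilde f$ that agrees with $\Pi_{\le D}f$ on the levels $D-k<l\le D+k$ and satisfies
$$\|\tilde f\|_\infty\le(C/\zeta)^{2k}.$$
Consider the Markov operator that deletes a uniform element of $E$ and then inserts a uniform element of $X$ outside the remainder. By (3), its eigenvalue on level $l$ is $(1-\frac lm)(1-\frac l{W-m+1})$. Let $\mathcal T$ be its $\lceil m/D\rceil$-th power. The eigenvalues $\lambda_l\in[0,1]$ of $\mathcal T$ satisfy $\lambda_l-\lambda_{l+1}\ge c/D$ for $l\le2D$.

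With $l$ and $l'$ ranging over $(D-k,D+k]$, put
$$\tilde f=\sum_{l\le D}\ \prod_{l'\ne l}\frac{\mathcal T-\lambda_{l'}}{\lambda_l-\lambda_{l'}}\,f .$$
This has the required levels by Lagrange interpolation. Since $\mathcal T$ contracts the supremum norm,
$$\|\tilde f\|_\infty\le\sum_{i=0}^{2k-1}\frac{(2D/c)^{2k-1}}{i!\,(2k-1-i)!}\le(C/\zeta)^{2k}.$$

**Step 3.** By (3),
$$\|\mathcal M_{X'}\Pi_{>D}f\|^2\le\|\Pi_{\le D-k}\mathcal R'\Pi_{>D}f\|^2+(u/s)^{D-k}\|\Pi_{>D-k}\mathcal R'\Pi_{>D}f\|^2 .$$
Inequality (11) handles the first term. For the second, Step 2 gives
$$\Pi_{>D-k}\mathcal R'\Pi_{>D}f=\Pi_{>D-k}\mathcal R'f-\Pi_{(D-k,D]}\mathcal R'\tilde f+\Pi_{(D-k,D]}\mathcal R'\Pi_{>D+k}\tilde f .$$
Bound the first two summands by supremum norms, and the third by (11) with $d=D$. The weighted sum of squares is then at most $C(C/\zeta)^{4k}(\eta+e^{O(\delta m)}\Theta)$.

Since $u/s\le1-p^2/2$, a small $\zeta=\zeta(p)$ gives $(u/s)^{D-k}(C/\zeta)^{4k}\le e^{-cD}$. The lemma follows. ∎

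## 6. From a code to a list

Return to the code in (2), and let $y$ be the output of BSC($q$) with input $x$. Put $\kappa=\frac{1-2p}{p(1-p)}$. Flipping coordinate $a$ of $y$ multiplies $e^{-\beta d(y,x')}$ by
$$\chi'(a)=1+\kappa\big(1\{x'_a\ne y_a\}-p\big)\in\{e^\beta,e^{-\beta}\}.$$
Define $\chi''$ in the same way from $x''$.

Call $x'\ne x$ a *neighbour* if $|d(y,x')-rN|\le2Km$. Given a partition of the coordinates into $K$ blocks of size $n$, call $(x,y)$ *typical* if the following hold.

* **(T1)** $\sum_{x'\ne x}e^{-\beta(d(y,x')-rN)}<1$.
* **(T2)** No neighbour differs from $y$ on more than a fraction $r+\delta^2$ of the set $\{y=x\}$.
* **(T3)** For all neighbours $x',x''$, the joint type of $(x,y,x',x'')$ in each block is entrywise within $\delta^2$ of the overall joint type.

**Lemma 10.** For some partition, at least half of the codewords $x$ have $(x,y)$ typical with probability $1-e^{-\Omega(N)}$.

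*Proof.* Property (T1) follows from (2) and concentration. It leaves at most $e^{2\beta Km}$ neighbours. Hoeffding's inequality and a union bound then give (T3) for a random partition, because $K\mu\ll\delta^4$.

For (T2), form $\tilde y$ by resampling each noise bit of $y$ with probability $\varsigma=c_2\delta^2$. Then $\tilde y$ has the same law as $y$. Outside an exponentially unlikely event, $y$ satisfies (T1), $|d(x,y)-qN|\le\mu N$, and $d(y,\tilde y)\le\varsigma N$.

Let $q_+$ and $q_-$ be the fractions of $\{y=x\}$ and $\{y\ne x\}$ on which $x'\ne y$. If $x'$ violates (T2) at $\tilde y$, then
$$q_+\ge p+\delta^2-O(\varsigma),\qquad(1-p)q_++pq_-=p+O(\varsigma).$$
Since $p<1/2$, a small $c_2$ forces $q_++q_--2p\le-c\delta^2$. For every $x'$ satisfying this last inequality,
$$\mathbb E\big[e^{\beta d(y,x')-\beta d(\tilde y,x')}\mid y\big]\le\exp\big(\kappa\varsigma N[q(1-q)(q_++q_--2p)+O(\mu)]\big)\le e^{-c\delta^4N}.$$
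By Markov's inequality and (T1), the probability that some such $x'$ is a neighbour of $\tilde y$ is at most $e^{2\beta Km-c\delta^4N}$. Averaging over partitions finishes the proof. ∎

Keep these codewords and this partition. A subscript $i$ now denotes restriction to block $i$.

Choose $x$ uniformly, and condition $y$ to have exactly $qn$ errors in each block. This costs only a polynomial factor in Lemma 10. In each block choose a uniform $m$-subset $E_i$ of $\{y=x\}$. Let $z$ be $y$ flipped on $E=\bigcup E_i$.

For any codeword $x'$, put $X'=\{a:x'_a\ne z_a\}$, and let
$$\mathcal L_z=\{x':|X'_i|=W\text{ for all }i\}.$$
Given $z$, the word $x$ is uniform in $\mathcal L_z$. Given $(x,z)$, the sets $E_i$ are independent uniform $m$-subsets of the $X_i$. For $x'\in\mathcal L_z$,
$$d_i(y,x')=rn-2(|E_i\cap X'_i|-s). \tag{15}$$
In particular, every other member of $\mathcal L_z$ is a neighbour.

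Call $(x,z)$ *regular* if, given $(x,z)$, the pair $(x,y)$ is typical with probability at least $1/2$. For regular $(x,z)$ and $x',x''\in\mathcal L_z\setminus\{x\}$ we have two facts.

* By (T3), every $\omega$ or $\sigma$ formed from $X,X',X''$ in one block is within $O(\delta^2)$ of its value over all $N$ coordinates. Below, $\omega$ and $\sigma$ without a block index denote these overall values.
* Every pair $(X_i,X'_i)$ is admissible. Indeed, (T2) gives $\omega\ge-O(\delta^2)$. By (T1) and (15), $|E\setminus X'|>Kt$ with probability at least $1/2$, so $|X\setminus X'|\ge rKW/2$. Property (T3) transfers both bounds to each block.

For $1\le j\le K$, define
$$A_j(x,E;x')=\bar\pi^K\prod_{i<j}\gamma(X_i,X'_i)\,1\{|E_i\cap X'_i|=s\}.$$
When this is nonzero, let $E'_{<j}$ be drawn from the coupling of §4, given $E_{<j}$.

For a triple of distinct list members with centre $x'$ and ends $x,x''$, put
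$$\sigma=\sigma_{X'}(X,X''),\qquad \varpi=|\omega(X',X)|+|\omega(X',X'')|+\delta .$$
Let $C_1=C_1(p)\ge1$ be large. With sums over $\mathcal L_z$, define
$$S_j=\sum_{x'\ne x}A_j(x,E;x')\,e^{2C_1\Lambda m|\omega(X,X')|},$$
$$T_j=\sum_{x',x'':\ \sigma>C_1\varpi}A_j(x,E;x')\ \mathbb E_{E'}\big[A_j(x',E';x'')\big]\ e^{2\Lambda m\sigma}.$$
Both depend only on $(x,z,E_{<j})$.

**Lemma 11.** If $K$ is large in terms of $\Lambda$, then
$$\mathbb E\big[(S_j+T_j)\,1\{\text{typical and regular}\}\big]\le e^{O(K\delta m)}.$$

*Proof.* Fix a typical $(x,y)$, and fix words $x',x''$ that contribute for some $E$. As $E$ varies, their statistics $\omega$ and $\sigma$ change by only $O(\mu)$. We draw all random sets one point at a time. Given the earlier draws, each point is within total variation $O(\mu)$ of uniform on a class of size at least $cn$.

By (15), in every block,
$$e^{-\beta(d_i(y,x')-rn)}\prod_{a\in E_i}\chi'(a)=e^{-\beta(1-2r)m}=\bar\pi\, e^{O(\delta m)}.$$
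Use this in the blocks $i\ge j$, and use (8) and (15) in the blocks $i<j$. With $\omega=\omega(X,X')$, we get
$$A_j(x,E;x')\le e^{-\beta(d(y,x')-rN)}\,e^{-(j-1)\theta m\omega+O(K\delta m)}\prod_{a\in E_{\ge j}}\chi'(a). \tag{16}$$
The mean of $\chi'$ on $X_i^c$ is $1-\kappa\omega/(1-p)+O(\delta)$, and $\omega\ge-\delta$. So the right side of (16) has expectation at most
$$e^{-\beta(d(y,x')-rN)}\,e^{-cKm|\omega|+O(K\delta m)}.$$
Summing with (T1) bounds $S_j$, provided $cK\ge2C_1\Lambda$.

For $T_j$, note that $z$ flipped on $E'$ equals $y$ flipped on $E\triangle E'$. The argument for (16) therefore gives
$$A_j(x',E';x'')\le e^{-\beta(d(y,x'')-rN)}\,e^{O(K\varpi m)}\prod_{a\in(E\triangle E')_{<j}}\chi''(a)\prod_{a\in E_{\ge j}}\chi''(a). \tag{17}$$

The sets $X$ and $X''$ have density $p+O(\varpi)$ both on $X'$ and on its complement. Let $\bar\sigma$ be their covariance on that complement. Then
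$$-\delta\le\omega(X,X'')=p\sigma+(1-p)\bar\sigma+O(\varpi).$$
So, up to $O(\varpi)$, the means of $\chi''$ in each block are as follows.

| Class | Mean of $\chi''$ |
|---|---|
| $X'\setminus X$ | $1-\kappa\sigma/(1-p)$ |
| $X\cap X'$ | $1+\kappa\sigma/p$ |
| $(X\cup X')^c$ | $1-\kappa\bar\sigma/(1-p)\ \le\ 1+\kappa p\sigma/(1-p)^2$ |

Multiply (16) by (17), and take expectations block by block.

In a block $i\ge j$, each point of $E_i$ contributes the mean of $\chi'\chi''$ on $X_i^c$. Since $pe^\beta=1-p$, this mean is at most
$$1-\kappa\sigma\Big(1-\frac{p^2}{(1-p)^2}\Big)+O(\varpi).$$

In a block $i<j$, condition on $|E_i\cap X'_i|=s$, since the term vanishes otherwise. Then $E_i\triangle E'_i$ arises from three kinds of draws.

* The $2t$ points of $E_i\setminus X'_i$ and $E'_i\setminus X_i$ come from $\{y=x\ne x'\}$. This set is $X'_i\setminus X_i$ up to $m$ points.
* The $v$ points of $(E_i\cap X'_i)\setminus U$ come from $\{y=x=x'\}$. This set is $(X_i\cup X'_i)^c$ up to $m$ points.
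* The $v$ points of $(E'_i\cap X_i)\setminus U$ come from $X_i\cap X'_i$. Each cancels an earlier flip with probability $O(\mu)$, which changes its mean factor by $O(\mu)$.

The logarithm of this block's expectation is therefore at most
$$\kappa\sigma m\Big(-\frac{2p}{1-p}+\frac{p^3}{2(1-p)^2}+\frac p2\Big)+O(\varpi m)\le-\kappa p\sigma m+O(\varpi m).$$

Since $\sigma>C_1\varpi$, a large $C_1$ makes the combined factor from all blocks at most $e^{-cKm\sigma}$. Take $cK\ge2\Lambda$, and sum over $x'$ and $x''$ using (T1) twice. ∎

Call $E$ *good* for $(x,z)$ if $(x,z)$ is regular, $(x,y)$ is typical, and $S_j,T_j\le e^{CK\delta m}$ for every $j$. By Markov's inequality, for a suitable $C$ this has probability $1-o(1)$.

With probability at least $1/2$, we also have $|\mathcal L_z|\ge\frac12|\mathcal C|\binom nW^K2^{-N}$. By (2) and (7), we can therefore fix $z$ and $\mathcal L\subset\mathcal L_z$ such that
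$$|\mathcal L|\,\bar\pi^K\ge e^{\Omega(N)}, \tag{18}$$
and at least half of the sets $E$ are good for each $x\in\mathcal L$. Let $f_x\in\bigotimes_i\mathcal H_{X_i}$ be the indicator of the good sets.

Call a prefix $E_{<j}$ *live* for $x$ if it extends to a good set. Define a measure $\mathsf m_j$ on quadruples $(x,E_{<j},x',E'_{<j})$, with $x\ne x'$ in $\mathcal L$, as follows. Give the pair $(x,x')$ mass $|\mathcal L|^{-2}\prod_{i<j}b(X_i,X'_i)$, draw the prefixes from the coupling, and keep only outcomes in which both are live. This measure is symmetric.

From now on, $\mathbb E$ averages over uniform $x\in\mathcal L$ and uniform $E$. If $\Xi$ does not depend on $E'$, then
$$\int\Xi\,d\mathsf m_j=\mathbb E\sum_{x'\in\mathcal L\setminus\{x\}}\alpha'\,\Xi,$$
where
$$\alpha'=1\{E_{<j}\text{ live}\}\ \frac{A_j(x,E;x')}{|\mathcal L|\bar\pi^K}\ \Pr\big(E'_{<j}\text{ live}\mid x,E,x'\big)\ \le\ A_j(x,E;x').$$

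**Lemma 12.** In block $j$, these weights satisfy (10) with some $\Theta=\Theta(x,E_{<j})$ such that $\mathbb E\Theta\le e^{O(K\delta m)}$.

*Proof.* Replacing the statistics of block $j$ by the overall ones costs $e^{O(\Lambda\delta m)}$, and $\Lambda=O(K)$. The first sum in (10) is then at most $S_j$, and it vanishes unless the prefix is live.

It remains to bound the mean of the second sum, whose triples have centre $x$. Terms with $|\sigma|\le C_1\varpi$ total at most $S_j^2e^{O(K\delta m)}$ on live prefixes. By the symmetry of $\mathsf m_j$, terms with $\sigma>C_1\varpi$ have mean at most $\mathbb E[T_j1_{\rm live}]$.

Now let $\sigma<-C_1\varpi$. By (8),
$$\gamma(X_i,X'_i)\,1\{|E_i\cap X'_i|=s\}\le e^{O(\varpi m)}\prod_{a\in E_i}\big(1+\kappa(1_{X'}(a)-p)\big).$$
Hence, for large $C_1$,
$$\mathbb E_E[\alpha'\alpha'']\le|\mathcal L|^{-2}e^{(j-1)m(\kappa^2\sigma+O(\varpi))}\le|\mathcal L|^{-2}.$$
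So these terms contribute at most the average of $e^{-2\Lambda m\sigma}$ over $\mathcal L^3$.

For fixed $x$, the kernel $\sigma_X$ is positive semidefinite, so all its moments over $\mathcal L^2$ are nonnegative. The average is therefore at most that of $e^{2\Lambda m\sigma}$.

In this last average, triples with a repeated word give at most $3e^{2\Lambda m}/|\mathcal L|\le1$, by (7) and (18). Distinct triples with $\sigma\le C_1\varpi$ are controlled by $S_1^2$, and the remaining ones by $T_1$. The total is $e^{O(K\delta m)}$. ∎

## 7. Proof of Theorem 5

Put $\mathbf P(x,x')=\prod_iP(\omega(X_i,X'_i))$. For $0\le j\le K$, define
$$Z_j=\frac1{|\mathcal L|^2}\sum_{x\ne x'}\mathbf P(x,x')\,\big(B^{\otimes j}\otimes\tilde B_{\varepsilon_{j+1}}\otimes\dots\otimes\tilde B_{\varepsilon_K}\big)(f_x,f_{x'}).$$
By (9) and Lemma 8(b), the form $\mathbf P\cdot\bigotimes_{i>j}\tilde B_{\varepsilon_i}$ has norm at most
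$$Y_j=\exp\Big(CK\sqrt\delta\,m+C\sum_{i>j}\varepsilon_i^{1/6}m\Big).$$
For $j\ge1$, our order of choices makes $\ln Y_j$ as small a multiple of $\varepsilon_jm$ as we like.

Fix $j\ge1$ and put $D=\lfloor\varepsilon_jm\rfloor$. By (5), both $Z_j$ and $Z_{j-1}$ are integrals against $\mathsf m_j$ of forms in $f=f_x(E_{<j},\cdot)$ and $f'=f_{x'}(E'_{<j},\cdot)$. View $f$ as a function of $E_j$ with values in $\bigotimes_{i>j}\mathcal H_{X_i}$, so that $\|f\|_\infty\le1$. Write $\mathcal M=\mathcal M_{X'_j}$.

**The last block, $j=K$.** By (T1) and (15), no good $E$ has $|E_i\cap X'_i|=s$ in every block. So on the support of $\mathsf m_K$ we have $\mathcal Mf=0$, that is,
$$\mathcal M\Pi_{\le D}f=-\mathcal M\Pi_{>D}f.$$
By (5) and the symmetry of $\mathsf m_K$,
$$\Big|\int\mathbf P\,B(\Pi_{\le D}f,\Pi_{\le D}f')\,d\mathsf m_K\Big|\le\int\mathbf P\,b\,\|\mathcal M\Pi_{>D}f\|^2\,d\mathsf m_K .$$
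Apply Lemma 9 with the weights $\mathbf P\alpha'$. By (9), we may take $\eta=(2\gamma_*)^K/|\mathcal L|$, and $Y_K\Theta$ in place of $\Theta$. Lemmas 8(c) and 12 then give
$$Z_{K-1}\le C\,\frac{(2\gamma_*)^K}{|\mathcal L|}+e^{-c\varepsilon_Km}. \tag{19}$$

**The other blocks, $j<K$.** By (7) and (8), $\alpha'\gamma'\le e^{-(K-j)Im+O(K\delta m)}\le e^{-Im/2}$. So Lemmas 9 and 12 give
$$\int b\,\|\mathcal M\Pi_{>D}f\|^2\,d\mathsf m_j\le e^{-c\varepsilon_jm},\qquad\int b\,\|\mathcal Mf\|^2\,d\mathsf m_j\le e^{O(K\delta m)}.$$
By Cauchy–Schwarz and symmetry, replacing $f,f'$ by $\Pi_{\le D}f,\Pi_{\le D}f'$ changes $Z_j$ by at most $Y_je^{-c\varepsilon_jm}$. By Lemmas 8(c) and 12, then replacing $B$ by $\tilde B_{\varepsilon_j}$ changes it by at most $Y_je^{-\varepsilon_jm+O(K\delta m)}$. Hence
$$|Z_j-Z_{j-1}|\le e^{-c\varepsilon_jm}. \tag{20}$$

**Positivity.** Let $Z$ be $Z_0$ with the terms $x=x'$ included. These terms add at most $Y_0/|\mathcal L|\le e^{-Im/2}$.

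The form $\mathbf P\cdot\bigotimes_i\tilde B_{\varepsilon_i}$ acts on functions of all pairs $(X,E)$, and is positive semidefinite by Lemma 8(a). It is invariant under permutations within blocks, and these act transitively on the pairs $(X,E)$.

The number $Z$ is the value of this form at $|\mathcal L|^{-1}\bigoplus_xf_x$. By convexity, averaging this vector over the group cannot increase the value. Each $f_x$ has mean at least $1/2$, so
$$Z\ge\frac14\prod_{i=1}^K\mathbb E_{X,X'}\big[P\cdot\tilde B_{\varepsilon_i}(1,1)\big],$$
where $X,X'$ are independent uniform $W$-subsets of $[n]$.

Hoeffding's inequality gives $\mathbb E_{X,X'}e^{C|\omega|m}\le2e^{O(\mu m)}$. Also $\gamma_*\bar\pi=e^{O(\delta m)}$. By (9) and Lemma 8(c), each factor is therefore at least $\gamma_*\bar\pi/(4n)$.

Combining this with (19) and (20),
$$\frac14\Big(\frac{\gamma_*\bar\pi}{4n}\Big)^K\le C\,\frac{(2\gamma_*)^K}{|\mathcal L|}+e^{-c\varepsilon_Km}.$$
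The left side is at least $e^{-O(K\delta m)}$, so the last term is negligible. Thus $|\mathcal L|\bar\pi^K\le C(8n)^K$, which contradicts (18). This proves Theorem 5, and with it Theorem 1. ∎

## 8. The bounds at all rates

*Proof of Proposition 3.* Suppose the exponent exceeds $\beta(r_1-p)$ for some $r_1>p$. As in §2, there is a subcode of the same rate in which, for each $x$, with probability $1-e^{-\Omega(N)}$ no other codeword lies within distance $r_1N$ of $y$. This remains true when the noise has weight exactly $\lfloor pN\rfloor$.

Generate that noise uniformly inside a uniform set $A$ of $\lfloor pN/r\rfloor$ coordinates. By averaging, there are $A$ and $z\in\{0,1\}^A$ for which at least
$$\tfrac12|\mathcal C|\binom{|A|}{\lfloor pN\rfloor}2^{-|A|}\ \ge\ e^{(N-|A|)R-o(N)}$$
codewords $x$ have $d(x_A,z)=\lfloor pN\rfloor$ and no other codeword within $r_1N$ of $(z,x_{A^c})$. Their restrictions to $A^c$ have pairwise distance greater than $(r_1-p)N$. Hence $r_1-p\le(1-p/r)\Delta(R)$. ∎

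*Proof of Proposition 4.* Let $E_0>0$ be an achievable exponent. After expurgating and passing to a subsequence, assume that the codes have constant composition tending to $Q$. Fano's inequality gives $J:=I(Q,V)\ge R$.

Put $\ell(x,y)=V(y|x)/(QV)(y)$. By Markov's inequality as in §2, with probability $1-o(1)$,
$$\sum_{x'\ne x}\prod_i\ell(x'_i,y_i)\le e^{N(J-E_0)+o(N)}.$$

Fix $\epsilon\in(1-R/J,1)$, and erase each output independently with probability $\epsilon$. Let $A$ be the erased set. Say that a codeword *passes* if $|A|=\epsilon N+o(N)$ and its joint type with $y$ outside $A$ is $Q\times V+o(1)$. For suitable tolerances, the true codeword passes with probability $1-o(1)$.

The function $1/\ell$ is at most $\Gamma$ and has mean $1$ under $Q\times V$. So if $x'$ passes for some $A$, then $\sum_i(1/\ell(x'_i,y_i)-1)\le\Gamma\epsilon N+o(N)$. Consequently
$$\mathbb E_A\prod_{i\notin A}\ell(x'_i,y_i)\le e^{\Gamma\epsilon^2N+o(N)}\prod_i\ell(x'_i,y_i).$$

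Passing requires $\prod_{i\notin A}\ell(x'_i,y_i)\ge e^{(1-\epsilon)JN-o(N)}$. So a wrong codeword passes with probability at most $e^{N(\epsilon J+\Gamma\epsilon^2-E_0)+o(N)}+o(1)$.

If this tended to zero, Fano's inequality would give $R\le(1-\epsilon)J$, which is false. Thus $E_0\le\epsilon J+\Gamma\epsilon^2$. Let $\epsilon\downarrow1-R/J$ and use $J\le\mathsf C$. ∎
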